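\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\begin{document}

\title{Best and worst traps at every time on regular hyperbranched polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regular hyperbranched polymers (RHPs), or Vicsek fractals, are a standard model for trapping in macromolecules. Their mean trapping time (MTT) is known to be smallest for a trap at the central node and largest for a trap at a peripheral node. In this paper, we compare the full distributions of the trapping time. Firstly, for a walker starting in equilibrium, we prove that the central node minimizes and the peripheral nodes maximize the survival probability at every time, for every functionality and generation. Then, we prove that successive generations interlace: the worst trap of one generation is at every time at least as efficient as the best trap of the next. Both results hold for the simple random walk and for the continuous-time walk. Finally, for the uniform start that defines the MTT, we show that the same sites are best and worst for every increasing convex cost, and in particular for all moments. With this start, convexity cannot be dropped.
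\end{abstract}

\section{Introduction}

Regular hyperbranched polymers (RHPs), also called Vicsek fractals \cite{Vicsek,Blumen}, are self-similar trees that model branched macromolecules. The capture of an excitation or a reactant at a fixed site of such a molecule is described by a random walk with a trap. The usual measure of trapping efficiency is the mean trapping time (MTT)
\begin{equation}
T_y=\frac1{N-1}\sum_{x\ne y}\E\,\tau_{x\to y},
\label{MTT}
\end{equation}
where $\tau_{x\to y}$ is the first-passage time from $x$ to the trap $y$ and $N$ is the number of nodes.

The MTT on the RHPs is well understood. The average over all traps was found in Ref.~\cite{Zhang}, the value for the central trap in Ref.~\cite{Wu}, and that for a peripheral trap in Ref.~\cite{Lin}. Peng \cite{Peng} obtained it for an arbitrary trap. He showed that the central node is best, that the nodes farthest from it are worst, and that the ratio of the extreme values tends to $(3m^2+3m-2)/(2m)$, where $m$ is the functionality. Ma et al.\ \cite{Ma} later computed the all-pairs mean on generalized Vicsek fractals. On any tree, the best and worst traps for the mean are the nodes of least and greatest average distance to the others \cite{Gao}; see also Ref.~\cite{Beveridge}.

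All these comparisons concern one moment. On a fractal the trapping time is broadly distributed \cite{Benichou,Haynes}, and a small mean need not give a high yield by a prescribed time. Indeed, the survival curves of two traps on an RHP can cross (section~\ref{examples}). The distance sums that decide the means give no control of these curves.

Comparisons valid at all times have been studied for the heat content of continuous media. Li \cite{Li}, following work of El Soufi and Harrell on the heat trace \cite{ElSoufi}, used reflections to locate the optimal obstacle in a domain. Comparison principles for metric graphs are given in Refs.~\cite{BM,BT}. We borrow the idea of reflecting the trap from Refs.~\cite{ElSoufi,Li}. There, however, one side of the mirror must fit inside the other. On the RHPs this fails for reflections towards the centre, and a different inequality between the two sides is needed.

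In this paper, we first derive a reflection rule for trees that does not require such an inclusion. Then, we use it to prove that the central and peripheral nodes are the best and worst traps at every time, Eq.~(\ref{main1}), and for every increasing convex cost, Eq.~(\ref{main2}). The linear cost gives back the best and worst sites of Ref.~\cite{Peng}. Finally, we prove that the survival curves of successive generations interlace, Eq.~(\ref{main3}), which is a counterpart of the bounded ratio for whole distributions. To our knowledge, no such comparison of trap sites on the RHPs has been given before.

\section{The network model}

Fix $m\ge2$. The RHP $G(0)$ is one node, which serves as its centre and as each of its $m$ corners. To form $G(j+1)$, take a central copy and $m$ outer copies of $G(j)$. Link the $i$th corner of the central copy by an edge to a corner of the $i$th outer copy, and take another corner of that outer copy as the $i$th corner of $G(j+1)$. Thus $G(t)$ is a tree with $N_t=(m+1)^t$ nodes and degrees at most $m$. We assume $t\ge1$ and denote the centre by $c$.

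For $j\ge1$, the centre of $G(j)$ has $m$ branches, called \emph{arms}, each containing one corner. By induction, any two arms can be exchanged, corner to corner, by an automorphism that fixes everything else. The arms of $G(0)$ are empty.

For $0\le j\le t$, $G(t)$ consists of copies of $G(j)$, called \emph{$j$-units}, linked in the pattern of $G(t-j)$. Different links of a unit belong to different arms, and an arm without a link is \emph{free}. For two linked units, the two centres, the link and the two arms carrying it form a \emph{segment}. A segment has a mirror symmetry that exchanges the centres.

Start from $G(t)$ and pass $t$ times from a unit to one of its outer subunits lying in a free arm. The nodes so obtained are the \emph{peripheral} nodes, that is, the $m(m-1)^{t-1}$ nodes farthest from $c$ \cite{Lin}. They include the corners, and exchanges of free arms map them onto one another. We write $p$ for any of them.

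\section{The survival probability for random walks on Vicsek fractals}

\subsection{Simplification of the expressions for the survival probability}

Give a node $x$ of degree $d_x$ the weight $w(x)=ad_x+b$, where $a,b\ge0$ and $ad+b\ge d$ for $1\le d\le m$. At each step the walker moves to each neighbour with probability $1/w(x)$, and otherwise stays. The equilibrium distribution on $G(t)$ is $\pi(x)=w(x)/W_t$, where
\begin{equation}
W_t=bN_t+2a(N_t-1).
\label{W}
\end{equation}
The choice $(a,b)=(1,0)$ is the simple random walk of Ref.~\cite{Peng}. For $(a,b)=(0,m)$, $\pi$ is uniform. If the steps of this second walk occur at the times of a Poisson process of rate $m$, we get the continuous-time walk with unit rate along each edge.

Let $\tau_y$ be the time of the first visit to $y$, with $\tau_y=0$ for a start at $y$. We study the survival probability and the mean cost
\begin{equation}
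Q^t_y(n)={\Pr}_\pi(\tau_y>n),\qquad
T^\Phi_y=\frac1{N_t-1}\sum_{x\ne y}\E\,\Phi(\tau_{x\to y}).
\end{equation}

Put $s=(1-z)/z$ and $\phi_{x\to y}=\E z^{\tau_{x\to y}}$ for $0<z<1$. Conditioning on the first step gives
\[
s\,w(x)\phi_{x\to y}=\sum_{u\sim x}(\phi_{u\to y}-\phi_{x\to y}),\qquad x\ne y .
\]
These are Kirchhoff's equations \cite{Doyle} for unit conductances on the edges and a leak $sw(x)$ from each node to the ground, with $y$ held at potential $1$. The current supplied at $y$ is the \emph{admittance} $Y_y=s\sum_xw(x)\phi_{x\to y}$. Hence
\begin{equation}
\frac{Y_y}{s(1-z)}=W_t\sum_{n\ge0}\,[1-Q^t_y(n)]\,z^n .
\label{YQ}
\end{equation}

Let $\cP$ be the set of power series in $z$ with nonnegative coefficients. We define two partial orders:
\[
F\sqsupseteq F'\ \text{ if }\ \frac{F-F'}{s}\in\cP,\qquad\quad
F\succeq F'\ \text{ if }\ \frac{F-F'}{s(1-z)}\in\cP .
\]
By Eq.~(\ref{YQ}), $Y_x\succeq Y_y$ means that $Q^t_x(n)\le Q^t_y(n)$ for all $n$. For a probability generating function (PGF) $\phi$, the coefficients of $(1-\phi)/(1-z)$ are the tail probabilities. Together with $s/(1-z)=1/z$, this gives the following rules.
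\begin{itemize}
\item[(R1)] $\sqsupseteq$ implies $\succeq$. Both orders are preserved by addition and by multiplication by elements of $\cP$.
\item[(R2)] If $\phi$ is a PGF, then $1\sqsupseteq\phi$. If also $F\sqsupseteq0$, then $F\succeq F\phi$.
\item[(R3)] For two PGFs, $\phi\sqsupseteq\phi'$ means that the first time is stochastically shorter than the second.
\item[(R4)] If $F,F'\sqsupseteq0$ and $\Gamma\in z\cP$, then $\Gamma FF'\succeq0$.
\end{itemize}

\subsection{General method of comparing two traps}
\label{method}

Here we consider any finite tree with degrees at most $m$. Keep two nodes $r,v$ and eliminate the others from Kirchhoff's equations. What remains is a conductance $g$ between $r$ and $v$ and leaks $h_r,h_v$, so that
\begin{equation}
\phi_{v\to r}=\frac{g}{g+h_v},\qquad Y_r=h_r+g(1-\phi_{v\to r}).
\label{two}
\end{equation}
We have $g\in\cP$, since $g=\E_u[z^{\tau_r};\tau_r<\tau_v]$, where $u$ is the neighbour of $v$ towards $r$. Also,
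\[
\Gamma=\frac1{g+h_v}=\frac z{w(v)}\sum_{n\ge0} z^n\,{\Pr}_v(\text{at $v$ at time $n$},\ \tau_r>n)\in z\cP
\]
is the Green function at $v$ with $r$ grounded.

A \emph{load} is a rooted tree attached by its root to a node. We use the same letter for a load and its admittance, in which we count the leak $as$ for each edge at the root but not the root's own leak $bs$. Every load satisfies $B\sqsupseteq0$. The \emph{load behind $x$}, seen from $y$, consists of all branches at $x$ that do not contain $y$.

Attaching a load $B$ at $v$ adds $B$ to $h_v$. Let $\phi_B$ and $\Gamma_B$ be the resulting values of $\phi_{v\to r}$ and $\Gamma$. Then $\phi_B=\phi_0/(1+\Gamma_0B)$, and Eq.~(\ref{two}) gives
\begin{align}
Y_r(B)-Y_r(B')&=(B-B')\,\phi_B\phi_{B'},\label{load1}\\
\phi_{B'}-\phi_B&=(B-B')\,\Gamma_B\phi_{B'}.\label{load2}
\end{align}
These formulas also hold for $v=r$, with $\phi_B=1$ and $\Gamma_B=0$. If $B\sqsupseteq B'$, it follows that $Y_r(B)\sqsupseteq Y_r(B')$ and that the passage from $v$ to $r$ is stochastically longer with $B$. The same is true of the passage to $r$ from any node outside the load, because the load acts only after the first visit to $v$.

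We say that a load $A$ \emph{dominates} a load $B$ if
\begin{itemize}
\item[(D1)] $A\sqsupseteq B$, and
\item[(D2)] there is an injection $f$ from the non-root nodes of $B$ into, but not onto, those of $A$, such that the passage to the root is stochastically at least as long from $f(u)$ as from $u$.
\end{itemize}
The preceding paragraph has two consequences. A load dominates each of its proper rooted subtrees, as one sees by attaching the missing parts one at a time. Moreover, domination persists when $A$ and $B$ are attached at the same place in two copies of a rooted tree.

Write $x\lhd y$, read ``$x$ is a better trap than $y$'', if $Y_x\succeq Y_y$, $Y_x\ne Y_y$, and $T_x^\Phi\le T_y^\Phi$ for every increasing convex $\Phi$. This relation is transitive. Our main tool is the following \emph{reflection rule}, proved in appendix~\ref{appA}.

Suppose the tree consists of a subtree $H$, a load $A$ at $v\in H$ and a load $B$ at $v'\in H$. Suppose that an automorphism $\iota$ of $H$ exchanges $v$ and $v'$, and that $A$ dominates $B$. Then
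\begin{equation}
\iota(y)\lhd y\quad\text{for every $y\in H$ strictly closer to $v'$ than to $v$.}
\label{reflect}
\end{equation}

\subsection{Reduction to the centres of the units}
\label{reduction}

Fix $j$. Let $\alpha$ be the admittance of a free arm of a $j$-unit. A segment reduces to a conductance $g\in\cP$ with an equal leak $\alpha+\delta$ at both ends, which defines $\delta$. If both ends are held at potential $1$, no current crosses the link. So $\alpha+\delta$ is the admittance of a free arm with an extra leak $as$ at its corner. By Eq.~(\ref{load1}), $\delta$ is $as$ times a product of two PGFs, and therefore $\delta\sqsupseteq0$. In the reduced network, the centre of a unit with $d$ links has the leak
\[
\sigma_d=bs+m\alpha+d\,\delta .
\]

The branch at a centre $r$ that leads to a neighbouring centre $r'$ has admittance
\begin{equation}
\alpha+\delta+g(1-\phi_{r'\to r}).
\label{branch}
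\end{equation}
We call $\delta+g(1-\phi_{r'\to r})\sqsupseteq0$ its \emph{excess}; a free arm has excess $0$. If the excesses of the other branches at $r'$ add up to $B$, then $\phi_{r'\to r}=\phi_B=g/(g+\sigma_1+B)$. The excess is then $\cE(B)=\delta+g(1-\phi_B)$, and
\begin{equation}
\cE(B)-\cE(B')=(B-B')\,\phi_B\phi_{B'}.
\label{excess}
\end{equation}

\subsection{Examples}
\label{examples}

Two examples for the simple random walk show which comparisons can be expected.

First, let $m\ge3$ and $t\ge2$. Compare a neighbour $x$ of $c$, which has degree $2$, with the node $y$ two steps further out, which has degree $m$. The mean $\E_\pi\tau$ increases with the sum of the distances to the trap, so it is smaller for $x$. However, $Q^t_x(0)>Q^t_y(0)$. The two survival curves cross, so the ranking of all nodes by their means does not hold at every time.

Second, use the uniform start of Eq.~(\ref{MTT}), and consider $N_t-1$ times the probability of capture. Within one step this quantity is $\sum_{x\sim y}1/d_x$. For $t\ge2$ it equals $m/2$ at $c$, but $m-1/2$ at the neighbour of $p$. Within two steps, and for $m,t\ge3$, it equals $(m-1/2)/m$ at $p$, but only $(m-1)/m$ at a leaf of a $1$-unit with two links. Thus, for this start, $c$ is not always best and $p$ is not always worst.

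\section{Effect of trap location on trapping efficiency in Vicsek fractals}

In this section, we move an arbitrary trap $y$ by reflections, first to a peripheral node and then to the centre. Afterwards we bound the gap between these two extremes.

To reach a peripheral node, suppose that $y$ lies in a $(j+1)$-unit $C$ with at most one link. Initially $C=G(t)$. There are two cases.

Case I: $y$ lies in the arm of $C$ that carries the link. Take $H=C$, and let $\iota$ exchange this arm with a free one. The load at the linked corner dominates the empty load. By Eq.~(\ref{reflect}), $y$ is better than its mirror image, which lies in a free arm. We replace $y$ by this image and pass to Case II.

Case II: $y$ lies in a free arm of $C$, or is the centre of $C$, in which case we choose any free arm. Let $D$ be the outer $j$-unit of this arm. If $y\notin D$, take for $H$ the segment between the centres of $C$ and $D$. The load behind the centre of $D$ consists of $m-1$ free arms. It is a proper rooted subtree of the load behind the centre of $C$. So $y$ is better than its mirror image, which lies in $D$.

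The trap now lies in $D$, which has exactly one link, and we can repeat the argument. After $t$ rounds we reach a peripheral node. Hence
\begin{equation}
y\lhd p\quad\text{for every non-peripheral node }y .
\label{worst}
\end{equation}

To reach the centre, suppose that $y$ lies in the central $(j+1)$-unit but not in the central $j$-unit. Put $c_0=c$, and let $c_1$ be the centre of the $j$-unit containing $y$. If $j=t-1$, this unit has one link. If $j\le t-2$, it has two, and the centres of the $j$-units continue outwards as $c_2,c_3$, where the unit of $c_2$ has two links and that of $c_3$ has $m$. Let $A$ be the load behind $c_0$ seen from $c_1$, and let $B_i$ be the load behind $c_i$ seen from $c_0$. In general $B_i$ is not a rooted subtree of $A$, because it branches sooner. Nevertheless, as proved in appendix~\ref{appB},
\begin{equation}
A\text{ dominates }B_1,\quad\text{and, if $j\le t-2$,}\quad A\text{ dominates }B_2 .
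\label{key}
\end{equation}

Call the arm of the unit of $c_1$ that points towards $c_0$ the inner arm. If $y$ lies in another arm of this unit, there are again two cases.

Case I: the arm of $y$ is free. Let $H$ be $G(t)$ without the part attached at the corner of the inner arm, and let $\iota$ exchange the two arms. The removed part dominates the empty load.

Case II: the arm of $y$ leads to $c_2$. Let $H$ consist of the segments $c_0c_1$ and $c_1c_2$ and the free arms at $c_1$, and let $\iota$ exchange the two segments. The loads are $A$ and $B_2$, so Eq.~(\ref{key}) applies.

In both cases Eq.~(\ref{reflect}) gives a better trap in the inner arm. We may therefore assume that $y$ is $c_1$ or lies in the inner arm. Now take for $H$ the segment $c_0c_1$, with the loads $A$ and $B_1$. By Eqs.~(\ref{key}) and (\ref{reflect}), the mirror image of $y$ is a better trap, and it lies in the central $j$-unit. Repeating this for smaller values of $j$, we obtain
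\begin{equation}
c\lhd y\quad\text{for every node }y\ne c .
\label{best}
\end{equation}

Eqs.~(\ref{worst}) and (\ref{best}) give our first two results. For all $m\ge2$, $t\ge1$ and $y\in G(t)$,
\begin{equation}
\boxed{\,Q^t_c(n)\le Q^t_y(n)\le Q^t_p(n)\quad\text{for every }n\ge0.\,}
\label{main1}
\end{equation}
Equality for all $n$ holds on the left only if $y=c$, and on the right only if $y$ is peripheral. Moreover, for the uniform start,
\begin{equation}
\boxed{\,T^\Phi_c\le T^\Phi_y\le T^\Phi_p\quad\text{for every increasing convex }\Phi.\,}
\label{main2}
\end{equation}
For the simple random walk, $\Phi(n)=n$ gives the extremal sites of Ref.~\cite{Peng}, and $\Phi(n)=n^k$ gives the same sites for every moment of order $k\ge1$. By section~\ref{examples}, convexity cannot be omitted from Eq.~(\ref{main2}).

It remains to bound the gap between $c$ and $p$. As proved in appendix~\ref{appC}, for all $m\ge2$ and $t\ge1$,
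\begin{equation}
\boxed{\,Q^t_p(n)\le Q^{t+1}_c(n)\quad\text{for every }n\ge0.\,}
\label{main3}
\end{equation}
Thus the survival curves of all traps on all RHPs of a given functionality lie in consecutive bands,
\[
Q^1_c\le Q^1_y\le Q^1_p\le Q^2_c\le Q^2_{y'}\le Q^2_p\le Q^3_c\le\cdots .
\]
At no time does a bad choice of trap cost more than adding one generation to the polymer.

Averaging over a Poisson number of steps shows that Eqs.~(\ref{main1}) and (\ref{main3}) also hold for the continuous-time walk, whose equilibrium start is uniform. For this walk they imply, as derived in appendix~\ref{appD}, that
\begin{equation}
\limsup_{t\to\infty}\left(\frac{\max_y\E_\pi\tau_y^k}{\min_y\E_\pi\tau_y^k}\right)^{1/k}\le3(m+1)
\quad\text{for every real }k>0 .
\label{ratio}
\end{equation}
The bound does not depend on $k$. We do not claim that it is sharp, but it has the same order in $m$ as the ratio of the means in Ref.~\cite{Peng}.

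\section{Conclusion}

Firstly, we proved a reflection rule that compares the trapping-time distributions of two nodes of a tree. It needs only an inequality between the loads on the two sides of the mirror.

Then, we showed that on the RHPs the central node is the best trap and the peripheral nodes are the worst, at every time for an equilibrium start and for every increasing convex cost for a uniform start. By Eq.~(\ref{main1}), the same sites are extremal for every quantile of the trapping time, for the long-time decay rate, and for the first capture among any number of independent walkers started in equilibrium.

Finally, we showed that the effect of trap location never exceeds that of one generation.

It remains open to decide exactly which pairs of intermediate nodes have crossing survival curves. Weighted RHPs are another natural problem, since the proof of Eq.~(\ref{key}) uses the equality of the edge weights.

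\appendix
\numberwithin{equation}{section}

\section{Proof of Eq.~(\ref{reflect})}
\label{appA}

Put $x=\iota(y)$. To compare $T_x^\Phi$ and $T_y^\Phi$ we may sum over all starting nodes, since the trap itself contributes $\Phi(0)$ to both sums.

Step 1: Suppose that $y$ lies on the path from $v'$ to $v$. Let $A'$ be the load behind $x$ seen from $y$, and $B'$ the load behind $y$ seen from $x$. They arise by attaching $A$ and $B$ to two copies of one rooted tree, so $A'$ dominates $B'$. The middle part of the tree, between $x$ and $y$, is symmetric. Hence the reduction to $x,y$ has $h_x-h_y=A'-B'$. Eq.~(\ref{two}) gives
\begin{align}
Y_x-Y_y&=(A'-B')(1-\phi_{x\to y}\phi_{y\to x})\succeq0,\label{A1}\\
\phi_{y\to x}-\phi_{x\to y}&=(A'-B')\,\frac{\phi_{y\to x}}{g+h_x}\sqsupseteq0 .\label{A2}
\end{align}
As $z\to1$, $(A'-B')/s$ tends to $2a+b$ times the difference of the numbers of nodes, which is positive by (D2). Thus $Y_x\ne Y_y$.

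By Eq.~(\ref{A2}), we can couple $\gamma=\tau_{x\to y}$ and $\gamma'=\tau_{y\to x}$ so that $\gamma\ge\gamma'$. We divide the starting nodes into three groups.

(i) For $u$ in the middle part, including $x$ and $y$, compare the passage from $u$ to $y$ with that from $\iota(u)$ to $x$. They are mirror images until they first meet $\{x,y\}$. Then either both end, or they continue for the times $\gamma$ and $\gamma'$ respectively. So the cost is at least as large for the trap $y$.

(ii) Pair each non-root node $u$ of $B'$ with $f(u)$. Couple $\xi=\tau_{u\to y}$ and $\eta=\tau_{f(u)\to x}$ so that $\xi\le\eta$, independently of $(\gamma,\gamma')$. Since $\Phi$ is increasing and convex,
\[
\Phi(\eta)+\Phi(\xi+\gamma')\le\Phi(\eta+\gamma)+\Phi(\xi).
\]
The expectations of the two sides are the contributions of the pair for the traps $x$ and $y$.

(iii) From the remaining nodes of $A'$, the walker must visit $x$ before $y$.

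Adding the three groups gives $T_x^\Phi\le T_y^\Phi$.

Step 2: Otherwise, let $y_0$ be the node of the path nearest to $y$, and put $x_0=\iota(y_0)$. By Step 1, $x_0\lhd y_0$. Let $J$ be the branch at $y_0$ that contains $y$. It lies in $H$, and $\iota(J)$ is the branch at $x_0$ that contains $x$. Regard the rest of the tree as a load at the root of $J$, or of $\iota(J)$. The admittances of these two loads differ by $Y_{x_0}-Y_{y_0}$. Eqs.~(\ref{load1}) and (\ref{load2}) therefore give
\begin{align}
Y_x-Y_y&=(Y_{x_0}-Y_{y_0})\,\phi_{x_0\to x}\,\phi_{y_0\to y}\succeq0,\\
\phi_{y_0\to y}-\phi_{x_0\to x}&=(Y_{x_0}-Y_{y_0})\,\Gamma\,\phi_{y_0\to y}\succeq0,\label{A4}
\end{align}
where $\Gamma$ is the Green function at $x_0$ with $x$ grounded. In particular $Y_x\ne Y_y$.

The coefficient of $z^n$ in $\E z^\tau/[s(1-z)]$ is $\E(n-\tau)^+$. So Eq.~(\ref{A4}) says that $\E(n-\tau_{x_0\to x})^+\le\E(n-\tau_{y_0\to y})^+$ for all $n$. The two times have equal means, because $Y_{x_0}-Y_{y_0}=O((1-z)^2)$ by Eq.~(\ref{YQ}). Hence also $\E(\tau_{x_0\to x}-n)^+\le\E(\tau_{y_0\to y}-n)^+$. A convex function on the nonnegative integers is an affine function plus a nonnegative combination of the functions $(\cdot-n)^+$. Thus
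\begin{equation}
\E\,\Psi(\tau_{x_0\to x})\le\E\,\Psi(\tau_{y_0\to y})\quad\text{for every convex }\Psi .
\label{A5}
\end{equation}

A start at $u\in J\setminus\{y_0\}$ with trap $y$ mirrors a start at $\iota(u)$ with trap $x$ until the walker meets $\{y,y_0\}$. By Eq.~(\ref{A5}), its cost is at least as large. These starting nodes contribute equally to $T^\Phi_{y_0}$ and $T^\Phi_{x_0}$, so the inequality of Step 1 still holds when they are omitted. From every other node, the time to $y$ is the time to $y_0$ plus an independent copy of $\tau_{y_0\to y}$, and likewise for $x$. Apply Step 1 to the increasing convex function $n\mapsto\E\Phi(n+\tau_{x_0\to x})$, and then Eq.~(\ref{A5}) to the second summand. This gives $T_x^\Phi\le T_y^\Phi$.

\section{Proof of Eq.~(\ref{key})}
\label{appB}

The load $A$ contains another arm of $G(t)$, and hence a copy of $B_i$. A walker starting in this copy must visit the root of the copy before $c_0$. This proves (D2).

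If $m=2$ or $j=t-1$, then $B_i$ is a rooted subtree of $A$, and (D1) follows. Let $m\ge3$ and $j\le t-2$. By Eq.~(\ref{branch}),
\[
A-B_i=(m-2)\delta+g\left[(m-1)(1-\phi_{c_1\to c_0})-(1-\phi_{c_{i+1}\to c_i})\right].
\]
Put $X=\tau_{c_1\to c_0}$ and $Z_i=\tau_{c_{i+1}\to c_i}$. Since $\delta\sqsupseteq0$ and $g\in\cP$, it suffices to prove
\begin{equation}
(m-1)\Pr(X>n)\ge\Pr(Z_i>n),\qquad n\ge0,\quad i=1,2 .
\label{B1}
\end{equation}

Record the centres of $j$-units that the walker visits, omitting immediate repetitions. By symmetry, this \emph{itinerary} is a simple random walk on $G(t-j)$. Given the itinerary, the durations of its steps are independent, and a step from a centre with $d$ links has the PGF $\theta_d=dg/(dg+\sigma_d)$.

Case I: $i=1$ or $m\ge4$. From $c_1$, the itinerary reaches $c_{i+1}$ before $c_0$ with probability $1/(i+1)$. The walker must then make a passage from $c_{i+1}$ to $c_i$. Thus $\Pr(X>n)\ge\Pr(Z_i>n)/(i+1)$, and Eq.~(\ref{B1}) follows from $i+1\le m-1$.

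Case II: $i=2$ and $m=3$. The neighbouring centres of $c_3$ are $c_2$, a centre $c'$ with one link, and a centre $c_4$ with one or two links. Each $1/(dg+\sigma_d)$ is the Green function at a centre whose neighbouring centres are grounded, so it belongs to $\cP$. Therefore
\[
\theta_3-\theta_2=\frac{g\,\sigma_0}{(3g+\sigma_3)(2g+\sigma_2)}\sqsupseteq0,\qquad
\theta_1-\theta_*=\frac{\delta\,\theta_*}{g+\sigma_1}\sqsupseteq0,
\]
where $\theta_*=g/(g+\sigma_2)=\sum_{k\ge1}2^{-k}\theta_2^k$. By (R3), a step from $c_3$ is stochastically no longer than a step of law $\theta_2$. A step from $c'$ or $c_4$ is stochastically no longer than a time of law $\theta_*$.

Fix $n$. Let $u_k$ be the probability that $k$ independent steps of law $\theta_2$ together last longer than $n$. It is nondecreasing in $k$. We divide the passages from $c_3$ to $c_2$ into three types.

Type 1 is the itinerary $c_3c_2$. It has probability $1/3$ and contributes at most $u_1/3$ to $\Pr(Z_2>n)$.

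Type 2 consists of $c_3c'c_3c_2$, with probability $1/9$, and $c_3c_4c_3c_2$, with probability $1/18$. If $c_4$ has only one link, the latter itinerary has probability $1/9$, and we assign half of it to type 2 by an independent coin. So type 2 has probability $1/6$. Grouping the terms $k=2l-2$ and $k=2l-1$, we see that it contributes at most
\[
\frac16\sum_{k\ge1}2^{-k}u_{k+2}\le\frac{u_3}{12}+\sum_{l\ge2}4^{-l}u_{2l+1}.
\]

Type 3 consists of all other passages and has probability $1/2$. Let $q\le1/2$ be the probability that a passage is of type 3 and lasts longer than $n$. Then
\begin{equation}
\Pr(Z_2>n)\le q+\sum_{l\ge0}4^{-l}u_{2l+1}.
\label{B2}
\end{equation}

Now start from $c_1$. The itineraries that reach $c_0$ without visiting $c_3$ are $(c_1c_2)^lc_1c_0$ with $l\ge0$. Each has probability $4^{-l}/2$ and consists of $2l+1$ steps of law $\theta_2$. With the remaining probability $1/3$, the walker visits $c_3$ first. After each passage from $c_3$ to $c_2$, it returns to $c_3$ before reaching $c_0$ with probability $2/3$. These passages are independent. So the probability that one of them is of type 3 and lasts longer than $n$ is
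\[
\frac q3\sum_{k\ge0}\left[\frac23(1-q)\right]^k=\frac q{1+2q}\ge\frac q2 .
\]
Consequently $2\Pr(X>n)\ge q+\sum_{l\ge0}4^{-l}u_{2l+1}$. Together with Eq.~(\ref{B2}), this proves Eq.~(\ref{B1}).

\section{Proof of Eq.~(\ref{main3})}
\label{appC}

Let $K_j$ be the admittance at a corner of an isolated $G(j)$, so that $K_0=bs$. By Eq.~(\ref{YQ}), we must show that the admittance $Y^{t+1}_c$ at the centre of $G(t+1)$ satisfies
\begin{equation}
Y^{t+1}_c\preceq\frac{W_{t+1}}{W_t}K_t .
\label{C0}
\end{equation}

Step 1: Fix $j$, use the notation of section~\ref{reduction}, and put $\Delta(B)=\cE(B)-B$. Let $B$ be the total excess of at most $m-1$ branches at a centre $r$. Let $u$ be $r$ or any centre in these branches. We claim that
\begin{equation}
\Delta(B)\preceq\cE(0)\,\phi_{u\to r}.
\label{C1}
\end{equation}
By Eq.~(\ref{excess}) and (R2), $B\sqsupseteq B'$ implies $\Delta(B)\preceq\Delta(B')$. Taking $B'=0$ proves the claim for $u=r$. Otherwise, let $B'=\cE(B'')$ be the excess of the branch that contains $u$, and let $r'$ be the first centre in that branch. By Eq.~(\ref{excess}) and induction on the distance from $r$ to $u$,
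\[
\Delta(B)\preceq\Delta(B')=\Delta(B'')\,\phi_{B''}\phi_{B'}
\preceq\cE(0)\,\phi_{u\to r'}\,\phi_{B''}\phi_{B'} .
\]
Since $\phi_{B''}=\phi_{r'\to r}$, Eq.~(\ref{C1}) follows from (R2).

Step 2: Let $M_j$ be the admittance of a $G(j)$ linked corner to corner to a $G(j+1)$, measured at a free corner of the $G(j)$. We claim that
\begin{equation}
mM_j+K_j\preceq(m+1)K_{j+1}.
\label{C2}
\end{equation}
Let $\cK(B)$ be the admittance at a corner of $G(j)$ when $B$ is added to the leak at its centre. Decomposing the three trees into $j$-units, we find
\[
K_j=\cK(0),\qquad K_{j+1}=\cK(U),\qquad M_j=\cK(V),
\]
where $U=\cE\big((m-1)\cE(0)\big)$ and $V=\cE(U)$. If $r$ is the root of the branch with excess $U$ and $u$ is one of its outermost centres, Eq.~(\ref{excess}) gives
\[
U=\cE(0)+(m-1)\,\cE(0)\,\phi_{u\to r}\succeq m\,\cE(0)\,\phi_{u\to r}.
\]
By Eq.~(\ref{C1}), it follows that $(m+1)U-mV=U-m\Delta(U)\succeq0$.

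Let $\psi_B$ be the PGF of the passage from the centre to the corner in the network that defines $\cK(B)$. By section~\ref{method}, $\psi_B=\psi_0/(1+\Gamma B)$ with $\Gamma\in z\cP$, and $\cK(B)-\cK(0)=B\psi_B\psi_0$. Therefore
\begin{align*}
(m+1)K_{j+1}-mM_j-K_j
&=\psi_0^2\left[\frac{(m+1)U}{1+\Gamma U}-\frac{mV}{1+\Gamma V}\right]\\
&=\psi_U\psi_V\left[(m+1)U-mV+\Gamma UV\right].
\end{align*}
This is $\succeq0$ by (R1) and (R4), which proves Eq.~(\ref{C2}).

Step 3: Link copies of $G(j),G(j+1),\dots,G(t)$ in a chain, using different corners of each copy. Let $L_j$ be the admittance at a free corner of the first copy, so that $L_t=K_t$. By inclusion, $L_{j+1}\sqsupseteq K_{j+1}$. By Eq.~(\ref{load1}), $L_j-M_j$ equals $L_{j+1}-K_{j+1}$ times a PGF. Hence $L_j-M_j\preceq L_{j+1}-K_{j+1}$. Combining this with Eq.~(\ref{C2}) gives
\[
mL_j+K_j\preceq mL_{j+1}+K_{j+1},\qquad 0\le j<t .
\]
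Using this inequality repeatedly, we obtain
\begin{equation}
mL_0+bs\preceq(m+1)K_t .
\label{C3}
\end{equation}

Step 4: Each arm of $G(t+1)$ is the chain $G(0),G(1),\dots,G(t)$, joined to $c$ at its first node $r$. Use section~\ref{reduction} with $j=0$, where $\alpha=0$, $\delta=as$ and $g=1$. Writing $L_0=bs+B$, we have
\[
Y_c^{t+1}=bs+m\,\cE(B),\qquad
\cE(0)=as+(a+b)s\,\phi_0\preceq(2a+b)s .
\]
Let $u$ be a node of the last copy $G(t)$ of the chain, and let $p$ be the corner at which that copy is linked. The path from $u$ to $r$ passes through $p$. So Eq.~(\ref{C1}) and (R2) give
\[
\Delta(B)\preceq(2a+b)s\,\phi_{u\to r}\preceq bs+2as\,\phi_{u\to p}.
\]
Averaging over $u$ with the equilibrium distribution of $G(t)$ yields $\Delta(B)\preceq bs+2aK_t/W_t$. Thus, by Eq.~(\ref{C3}),
\[
Y_c^{t+1}\preceq bs+mL_0+\frac{2am}{W_t}K_t\preceq\left(m+1+\frac{2am}{W_t}\right)K_t .
\]
By Eq.~(\ref{W}), $W_{t+1}=(m+1)W_t+2am$. This proves Eq.~(\ref{C0}).

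\section{Derivation of Eq.~(\ref{ratio})}
\label{appD}

For the continuous-time walk, the network equations hold with $a=0$, $b=1$ and $s$ the Laplace variable. Then $\delta=0$. Put $R_j=\sigma_0/g$ for $j$-units, so that $R_0=s$. Passing from $j$ to $j+1$ multiplies $\sigma_0$ by $(R_j+m+1)/(R_j+1)$ and divides $g$ by $(R_j+1)(R_j+3)$. Hence
\[
R_{j+1}=R_j(R_j+3)(R_j+m+1),
\]
which is, up to sign, the known spectral recursion of the Vicsek fractals \cite{Blumen}. Since $Y_c$ is the value of $\sigma_0$ for $j=t$,
\begin{equation}
\E_\pi e^{-s\tau_c}=\prod_{j=0}^{t-1}\frac{1+R_j(s)/(m+1)}{1+R_j(s)} .
\label{D1}
\end{equation}
The recursion has a repelling fixed point at $0$ with multiplier $\Lambda=3(m+1)$. By the Koenigs--Poincar\'e linearization theorem \cite{Milnor}, $R_j(s/\Lambda^j)$ converges uniformly on a disc about $0$ to an analytic function that vanishes at $0$. In particular, $|R_{t-i}(s/\Lambda^t)|\le\mathrm{const}\cdot|s|\Lambda^{-i}$ there, uniformly for $1\le i\le t$. So the product (\ref{D1}), evaluated at $s/\Lambda^t$, converges uniformly on a smaller disc.

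It follows that $\tau_c/\Lambda^t$ converges in distribution and with all moments. The limit is not identically zero, since by Eq.~(\ref{D1}) its mean is $m/[(m+1)(3m+2)]$. Thus the ratio of the values of $\E_\pi\tau_c^k$ on $G(t+1)$ and $G(t)$ tends to $\Lambda^k$. By Eqs.~(\ref{main1}) and (\ref{main3}), every $\E_\pi\tau_y^k$ on $G(t)$ lies between these two values. This proves Eq.~(\ref{ratio}).

\end{document}
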